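# A short linear-algebra proof of Nivat's conjecture for sums of two periodic configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szabados proved that a sum of two periodic functions on $\mathbb Z^2$ with at most $mn$ patterns of size $m\times n$ is periodic. We give a self-contained proof by a pigeonhole argument and a dimension count. It applies without change to every convex window.

## 1. Introduction

A function $c$ on $\mathbb Z^2$ is *periodic* if there is $w\neq0$ with $c(z+w)=c(z)$ for all $z$. For a finite nonempty $D\subset\mathbb Z^2$, the *$D$-patterns* of $c$ are the maps $d\mapsto c(z+d)$ on $D$, for $z\in\mathbb Z^2$. Their number is $P_c(D)$. We call $D$ *convex* if $D=\operatorname{conv}(D)\cap\mathbb Z^2$. Nivat [5] conjectured that $c$ is periodic whenever $P_c(D)\le|D|$ for some rectangle $D$.

**Theorem.** *Let $f,g:\mathbb Z^2\to\mathbb C$ be periodic and let $c=f+g$. If $P_c(D)\le|D|$ for some finite nonempty convex $D$, then $c$ is periodic.*

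The summands need not be bounded or integer-valued. When $D$ is an $m\times n$ rectangle, this is exactly the main theorem of Szabados [6].

### Previous proofs

Szabados's proof has four parts.

1. It constructs a balanced set, in the sense of Cyr and Kra [2], by shaving edges off the rectangle.
2. It shows that an ambiguous stripe for the orbit closure yields a periodic stripe. This uses the method of [2] and the Morse–Hedlund theorem [4].
3. It extends periodicity from the stripe to the plane by Lemma 39 of Kari and Szabados [3]. That lemma belongs to their theory of normalized configurations and annihilator ideals.
4. If there is no wide ambiguous stripe, it concludes by determinism and the pigeonhole principle.

Colle and Garibaldi [1, §2.2] sketch a version for convex windows and sums modulo a prime. Their argument invokes the same balanced-set propagation, together with further results on nonexpansive directions.

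### What is new

The contribution is the proof. It uses no balanced sets, orbit closures, compactness, expansiveness, Morse–Hedlund theorem or propagation of periodicity, and no result from the references. Its only background is three textbook facts, whose short proofs are given in Section 2.

The idea is to find $|D|+1$ linearly independent functions on the set of patterns. The constant function and the $|D|$ coordinates would do, except that they may satisfy linear relations. The number of independent relations is at most the number of positions of a certain parallelogram in the window. Each such position also supplies a new independent function, a product of two coordinates, which makes up the loss.

The new device is Step 1. Cutting along two strips produces four functions $x,\ x+a,\ x+b,\ x+a+b$ on which both halves of this count can be read off directly.

### Credit

Annihilating polynomials and their one-variable factors were brought to this problem in [3]. A pigeonhole argument on strips, and the counting of positions of a polynomial in a window, both appear in [6].

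I also recall two informally circulated manuscripts of 2026 announcing proofs of the whole conjecture. I have not been able to consult them, and nothing here depends on them. As I remember them, one reduces the conjecture to the two-summand case, which it treats by Morse–Hedlund arguments. The other reduces it to special "star configurations", whose patterns it counts using linear functions and two-point products. I therefore do not claim the general idea of adding quadratic functions to the count.

## 2. Preliminaries

For $F:\mathbb Z^2\to\mathbb C$ put $(T^wF)(z)=F(z+w)$. A *polynomial* is a finite sum $h=\sum_{d\in\mathbb Z^2}h_dT^d$ with complex coefficients. Its support is $\{d:h_d\ne0\}$, and it acts by
$$(hF)(z)=\sum_d h_dF(z+d).$$
The pointwise product of two functions is written $F\cdot G$. Given linearly independent $u,v\in\mathbb Z^2$, we define real coordinates $\sigma,\tau$ by $z=\sigma(z)u+\tau(z)v$.

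**(A)** *Suppose a two-sided sequence satisfies $\sum_{i=0}^p\alpha_i s(n+i)=0$ for all $n$, with $\alpha_0\alpha_p\ne0$. If it has $p$ consecutive zeros, it is zero.* Indeed, the recurrence can be run in both directions. In particular, a nonzero sequence that vanishes on a half-line satisfies no nontrivial recurrence.

**(B)** *For nonzero polynomials, $\operatorname{conv}\operatorname{supp}(hk)=\operatorname{conv}\operatorname{supp}h+\operatorname{conv}\operatorname{supp}k$.* Indeed, for any linear form on $\mathbb R^2$, the top-degree part of $hk$ is the nonzero product of the top-degree parts of $h$ and $k$. So the form has the same maximum on both sides.

**(C)** *If $F\neq0$ and $\sigma,\tau$ are bounded below on $\operatorname{supp}F$, then $hF\ne0$ for every polynomial $h\ne0$.* Indeed, order $\mathbb Z^2$ lexicographically by $(\sigma,\tau)$. These coordinates lie in $\det(u,v)^{-1}\mathbb Z$, so $\operatorname{supp}F$ has a least point $z$. If $d$ is the greatest point of $\operatorname{supp}h$, then $(hF)(z-d)=h_dF(z)\ne0$.

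**Lemma.** *Let $u\in\mathbb Z^2$ be primitive and $N\ge1$. Let $a\neq0$ have period $Nu$ and vanish on a half-plane with boundary parallel to $u$. Let $\phi\in\mathbb C[X]$ be monic of least degree with $\phi(T^u)a=0$. Then $\phi$ divides $X^N-1$, and every polynomial $h$ with $ha=0$ is a multiple of $\phi(T^u)$.*

*Proof.* Since $(T^{Nu}-1)a=0$, division with remainder shows that $\phi$ divides $X^N-1$. So its roots are simple and nonzero.

Extend $u$ to a basis $u,w$ of $\mathbb Z^2$ and write $h=\sum_j\eta_j(T^u)T^{jw}$, where the $\eta_j$ are Laurent polynomials in one variable. For a root $\lambda$ of $\phi$, write $\phi=(X-\lambda)\phi_1$ and put $e=\phi_1(T^u)a$. Then $e\ne0$ by minimality, $T^ue=\lambda e$, and $e$ vanishes on the same half-plane as $a$. Moreover
$$0=he=\sum_j\eta_j(\lambda)\,T^{jw}e .$$
Apply (A) on a line in direction $w$ on which $e$ is not identically zero. It gives $\eta_j(\lambda)=0$ for all $j$. This holds for every root $\lambda$, so $\phi$ divides every $\eta_j$. ∎

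## 3. Proof of the theorem

Suppose that $P_c(D)\le|D|$ but $c$ is not periodic. Since $P_c(D)$ is finite, $c$ takes finitely many values.

Choose primitive $u,v$ and $N\ge1$ such that $Nu$ is a period of $f$ and $Nv$ is a period of $g$. The vectors $u,v$ are independent, since otherwise $Nu$ would be a period of $c$. We have
$$T^rf+T^sg=T^{r+s}c\qquad\text{for all } r\in\mathbb ZNv,\ s\in\mathbb ZNu. \tag{1}$$
Choose $W$ such that $|\sigma|\le W$ and $|\tau|\le W$ on $D$.

### Step 1. Four functions whose patterns all occur in $c$

For $r\in\mathbb ZNv$, the functions $T^rf-f=T^rc-c$ have period $Nu$ and take values in one fixed finite set. The strip $|\tau|\le W$ has finitely many lattice points modulo $Nu$. So there are distinct $r,r'\in\mathbb ZNv$ with $T^rf=T^{r'}f$ on this strip.

These two functions differ somewhere, since otherwise $r'-r$ would be a period of both $f$ and $g$. Replacing $v$ by $-v$ if necessary, we may assume that they differ at a point with $\tau>0$.

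In the same way, after possibly replacing $u$ by $-u$, there are $s,s'\in\mathbb ZNu$ such that $T^sg$ and $T^{s'}g$ agree on the strip $|\sigma|\le W$ and differ at a point with $\sigma>0$. Put
$$x=T^rf+T^sg,\qquad a=(T^{r'}f-T^rf)\cdot\mathbf 1_{\tau>0},\qquad b=(T^{s'}g-T^sg)\cdot\mathbf 1_{\sigma>0}.$$
Then $a$ and $b$ are nonzero and have periods $Nu$ and $Nv$ respectively.

The function $T^rf+a$ equals $T^rf$ on $\{\tau\le W\}$ and equals $T^{r'}f$ on $\{\tau\ge-W\}$. Every translate of $D$ lies in one of these two half-planes. Likewise, on every translate of $D$, the function $T^sg+b$ equals $T^sg$ or $T^{s'}g$. By (1),
$$\text{every $D$-pattern of }\ x,\ x+a,\ x+b\ \text{ or }\ x+a+b\ \text{ is a $D$-pattern of }c. \tag{2}$$

### Step 2. The linear relations

Apply the Lemma to $(a,u)$ and to $(b,v)$. It gives $\phi$ and $\psi$, of degrees $p,q\ge1$ and with nonzero constant terms. Put
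$$Z=[0,p]\,u+[0,q]\,v,\qquad R=\{d\in\mathbb Z^2:\ d+Z\subset\operatorname{conv}D\}.$$
The set $R$ may be empty.

**Claim 1.** *The polynomials $h$ supported in $D$ with $ha=hb=0$ form a space of dimension at most $|R|$.*

By the Lemma, such an $h$ equals $\phi(T^u)h'$ for some polynomial $h'$. The function $h'b$ is annihilated by $\phi(T^u)$ and vanishes wherever $\sigma$ is sufficiently negative. So $h'b=0$, by (A) on each line in direction $u$. By the Lemma again,
$$h=\phi(T^u)\psi(T^v)\,h''$$
for some polynomial $h''$. The support of $\phi(T^u)\psi(T^v)$ has convex hull $Z$, so (B) shows that $h''$ is supported in $R$. This proves the claim.

### Step 3. A nonzero product

**Claim 2.** *There is $t\in Z\cap\mathbb Z^2$ such that $J=a\cdot T^tb+b\cdot T^ta$ is not identically zero.*

If $a\cdot b\ne0$, take $t=0$. Otherwise the supports of $a$ and $b$ are disjoint. Choose $y,z$ with $a(y)\ne0$ and $b(z)\ne0$.

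By (A), $a$ does not have $p$ consecutive zeros on the line $y+\mathbb Zu$. So we can move $y$ along this line to a point with $a(y)\neq0$ and $0\le\sigma(z-y)<p$. Similarly, we can move $z$ along $z+\mathbb Zv$ to a point with $b(z)\ne0$ and $0\le\tau(z-y)<q$. The second move does not change $\sigma(z-y)$.

Then $t=z-y$ lies in $Z$. Since $b(y)=0$, we have $J(y)=a(y)b(z)\ne0$. This proves the claim.

### Step 4. The count

For $d\in R$, both $d$ and $d+t$ lie in $D$, because $D$ is convex. Take unknowns $\gamma$, $(h_d)_{d\in D}$ and $(k_d)_{d\in R}$. For each $D$-pattern $\pi$ of $c$, impose the linear equation
$$\gamma+\sum_{d\in D}h_d\,\pi(d)+\sum_{d\in R}k_d\,\pi(d)\,\pi(d+t)=0 .$$
There are $1+|D|+|R|$ unknowns and at most $|D|$ equations. So the solution space has dimension at least $|R|+1$.

Take any solution, and put $h=\sum h_dT^d$ and $k=\sum k_dT^d$. By (2),
$$\gamma+hF+k(F\cdot T^tF)=0\qquad\text{for } F=x,\ x+a,\ x+b,\ x+a+b. \tag{3}$$
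Add these four identities with signs $+,-,-,+$. Only the terms containing both $a$ and $b$ survive, and we get $kJ=0$.

Now $J\ne0$ by Claim 2. Since $a$ vanishes for $\tau\le0$ and $b$ vanishes for $\sigma\le0$, the support of $J$ lies in $\{\sigma>-p,\ \tau>-q\}$. So $k=0$ by (C).

With $k=0$, the identities (3) give $ha=hb=0$ and $\gamma=-(hx)(0)$. Thus the solution is determined by $h$, and Claim 1 shows that the solution space has dimension at most $|R|$. This is a contradiction. ∎

## 4. Sums in other groups

This section is not needed for the theorem. It shows that the proof also covers the modular version in [1].

**Corollary.** *The theorem holds when $f$ and $g$ take values in any abelian group.*

*Proof.* Suppose $c$ is not periodic, and choose $r,r',s,s'$ as in Step 1, which uses only the group structure. Rename the values of $c$ as distinct complex numbers to obtain $\tilde c$. By (1), the function
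$$F=(T^{r'}-T^r)(T^{s'}-T^s)\tilde c$$
vanishes on both strips $|\tau|\le W$ and $|\sigma|\le W$.

Since $P_c(D)\le|D|$, the $D$-patterns of $\tilde c$ lie in an affine hyperplane of $\mathbb C^D$. So $h\tilde c$ is constant for some $h\ne0$ supported in $D$, and hence $hF=0$. A translate of $D$ meets at most one of the four quadrants outside the strips. Therefore $h$ also annihilates the restriction of $F$ to each quadrant, extended by zero. Applying (C) with $\pm u,\pm v$ gives $F=0$.

On each coset of $\mathbb Z(s'-s)+\mathbb Z(r'-r)$, choose an origin and use the corresponding coordinates $(i,j)$. Then $F=0$ gives
$$\tilde c(i,j)=\tilde c(0,j)+\bigl(\tilde c(i,0)-\tilde c(0,0)\bigr).$$
So $\tilde c$ is a sum of two complex functions with periods $s'-s$ and $r'-r$. By the theorem $\tilde c$ is periodic, and hence so is $c$, a contradiction. ∎
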